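\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\red}{{\rm red}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Duality for open varieties over finite fields]
{A short proof of $p$-adic duality for open varieties over finite fields}
\author{Claude}
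\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We give a short proof of the duality theorem of Gupta and Krishna for the
logarithmic Hodge-Witt cohomology of the complement of an arbitrary divisor
in a smooth projective variety over a finite field. The inputs are Serre
duality, the trace map and classical exact sequences for the de Rham-Witt
complex. The argument shows that the pairing is perfect in every degree and
weight, with no condition on the divisor or the finite field.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
This note gives a direct proof of the main duality theorem of \cite{GK} and
removes the hypotheses from its perfectness assertion. We first recall the
background and state the result.

\subsection{The duality theorem}
Let $X$ be a smooth projective variety of dimension $d$ over a finite field
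$k$ of characteristic $p$. By a theorem of Milne \cite{Milne-Zeta}, the
{\'e}tale cohomology groups $H^i(X, W_m\Omega^r_{X,\log})$ and
$H^{d+1-i}(X, W_m\Omega^{d-r}_{X,\log})$ are dual to each other.
Jannsen, Saito and Zhao \cite{JSZ} found an analogue for the complement $U$
of a simple normal crossing divisor. Gupta and Krishna \cite{GK} then treated
an arbitrary effective Cartier divisor $D$, by means of the sheaves
\[
W_m\Omega^q_{(X,nD),\log} =
\Ker\big(W_m\Omega^q_{X,\log} \to W_m\Omega^q_{nD,\log}\big).
\]
We prove their theorem in the following stronger form.

\begin{thm}\label{thm:Main}
Let $X$ be smooth and projective of pure dimension $d \ge 1$ over $k$, and
let $U$ be the complement of an effective Cartier divisor $D \subset X$.
For $m \ge 1$ and $i, r \ge 0$, consider the discrete groups
\[
S = H^i(U, W_m\Omega^r_{U,\log}), \qquad
T_n = H^{d+1-i}(X, W_m\Omega^{d-r}_{(X,nD),\log}).
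\]
Then $T = \varprojlim_n T_n$ is profinite, and there is a continuous pairing
$S \times T \to \Z/p^m$ which induces isomorphisms of topological groups
\[
T \xrightarrow{\cong} S^\vee, \qquad
S \xrightarrow{\cong} {\varinjlim}_n T_n^\vee \xrightarrow{\cong} T^\vee.
\]
\end{thm}

The pairing is the one of \cite{GK}, and the theorem says that it is perfect
in the sense of \cite[Definition~8.1]{GK}. The assertion of
\cite[Theorem~1.1]{GK} is that the first two of these three maps are
continuous bijections (semi-perfectness), and that perfectness holds when
$D_\red$ has simple normal crossings, $(i,r) = (1,0)$ and
$(d,k) \neq (2,\F_2)$. We do not discuss the results of \cite{GK} on
ramification filtrations and reciprocity.

\subsection{Earlier proofs}
The proof in \cite{GK} starts from $m = 1$ and climbs to higher $m$ along an
exact sequence of pro-systems of relative logarithmic sheaves. That sequence
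rests on Morrow's theorems \cite{Morrow} about the non-reduced schemes $nD$.
Perfectness is then obtained from a comparison with relative Milnor
$K$-theory, a comparison of Nisnevich and {\'e}tale cohomology, and the class
field theory of Kato and Saito. We use none of these results.

When $D_\red$ has simple normal crossings, Ren and R{\"u}lling \cite{RR} and
Krishna and Majumder \cite{KM} have proved finer dualities, with a fixed
modulus, which give the duality for $U$ in the limit. Both proofs require a
structure theory of de Rham-Witt forms with bounded poles along such a
divisor, and both use Kato's relatively perfect site. The introduction of
\cite{RR} notes that Ekedahl's coherent duality \cite{Ekedahl} survives
twisting by the Teichm{\"u}ller lift of any Cartier divisor. These twists are
set aside there because $F$, $V$ and the differential do not preserve them.
As we shall see, they suffice for Theorem~\ref{thm:Main}.

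\subsection{Overview of the proof}
We run the induction on $m$ for coherent sheaves, and pass to logarithmic
sheaves only at the end. The induction uses $F$ and $V$, which are adjoint to
each other. If $W_{m+1}\sO_X$ acts on all the sheaves through powers of $F$,
the relevant exact sequences become linear. They therefore stay exact after
twisting, whatever the divisor is (\S~\ref{sec:Twist}). In
\S~\ref{sec:Log} we express $S$ and $T$ through two-term complexes of twisted
sheaves. Serre duality and the five lemma show that the terms of these
complexes are dual (\S~\ref{sec:Coh}). So the complexes have dual finite
cohomology groups before any limit is taken, and the theorem follows from
Pontryagin duality (\S~\ref{sec:Perf}).

Several ingredients are known. The complexes and their pairing go back to
Milne \cite{Milne-Duality}, and appear in twisted form in \cite{JSZ} and
\cite{GK}. Lemma~\ref{lem:BZ} is due to Milne
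\cite[Lemma~1.7]{Milne-Duality} for $m = 1$ and to Ekedahl \cite{Ekedahl} in
general. Proposition~\ref{prop:Coh}(1) is a form of Ekedahl's duality, which
he reduces to that lemma by a different d{\'e}vissage. For the cofinality in
Lemma~\ref{lem:Limits}(2), see \cite[Proposition~2.5]{GH} and
\cite[Lemma~5.2]{GK}. We include proofs of all of these. Logarithmic duality
is deduced from coherent duality in \cite{RR} as well, for the sheaves
considered there.

\subsection{Notation}
Sheaves and cohomology are {\'e}tale, and $(-)^\vee$ is the Pontryagin dual.
We fix $X$, $D$ and $m$ as in Theorem~\ref{thm:Main}. Working on each
component, we assume that $X$ is connected. We write $j \colon U \to X$ for
the inclusion, $\psi$ for the absolute Frobenius of $X$, $f$ for a local
equation of $D$ and $[f]$ for its Teichm{\"u}ller lift. The integers $r$ and
$s$ always satisfy $r + s = d$. Forms of degree outside $[0,d]$ are zero.
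We abbreviate
\[
A^q_\ell = W_\ell\Omega^q_X, \qquad \Omega^q = A^q_1, \qquad
\nu^q = W_m\Omega^q_{X,\log}.
\]
On any $k$-scheme, $W_m\Omega^q_{\log}$ is the additive subsheaf of
$W_m\Omega^q$ generated by the forms $\dlog[x_1] \cdots \dlog[x_q]$, where
the $x_e$ are units. Two-term complexes lie in degrees $0$ and $1$.

\section{Twisted Hodge-Witt sheaves}\label{sec:Twist}
In this section we recall four exact sequences of Illusie and twist them
by $D$.

\subsection{Four exact sequences}
The following facts are from \cite[Chapter~I]{Illusie}. The sheaf $A^q_\ell$
is a coherent $W_\ell\sO_X$-module. The maps
$R, F \colon A_{\ell+1} \to A_\ell$ are multiplicative. The restriction $R$
commutes with $F$, $V$ and $d$, and is surjective with kernel
$V^\ell\Omega^q + dV^\ell\Omega^{q-1}$ in degree $q$. One has
\[
FV = VF = p, \qquad FdV = d, \qquad dF = pFd, \qquad V(Fa \cdot b) = a \cdot Vb.
\]
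Put $B^q_0 = 0$ and $Z^q_0 = \Omega^q$. Let $B^q_{\ell+1}$ and $Z^q_{\ell+1}$
be the sheaves of closed forms which the Cartier operator sends into
$B^q_\ell$ and $Z^q_\ell$, respectively. For $\ell \ge 1$, put
\[
P^q_\ell = F(A^q_{\ell+1}) \subset A^q_\ell, \qquad
Q^q_\ell = A^q_\ell/dV^{\ell-1}\Omega^{q-1}.
\]
By \cite[I.3.8, I.3.11, I.3.21.1]{Illusie} (see also \cite[II.1.3]{IR}), the
following sequences are exact for all $q$.
\begin{gather}
0 \to P^q_\ell \to A^q_\ell \xrightarrow{F^{\ell-1}d} B^{q+1}_\ell \to 0,
\label{eqn:E1} \\
0 \to \Omega^{q-1}/Z^{q-1}_\ell \xrightarrow{dV^{\ell-1}} A^q_\ell \to
Q^q_\ell \to 0, \label{eqn:E2} \\
0 \to \Omega^q/B^q_\ell \xrightarrow{V^\ell} A^q_{\ell+1} \xrightarrow{F}
P^q_\ell \to 0, \label{eqn:E3} \\
0 \to Q^q_\ell \xrightarrow{V} A^q_{\ell+1} \xrightarrow{F^\ell} Z^q_\ell
\to 0. \label{eqn:E4}
\end{gather}
In view of \eqref{eqn:E3} and the description of $\Ker(R)$, the formulas
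\[
C(Fy) = Ry, \qquad \ov{F}(Ry) = Fy \qquad (y \in A^q_{\ell+1})
\]
define maps $C \colon P^q_\ell \to A^q_\ell$ and
$\ov{F} \colon A^q_\ell \to Q^q_\ell$. For $\ell = 1$, the map $C$ is the
Cartier operator \cite[I.3.3]{Illusie}. By \eqref{eqn:E1}, $C$ is defined on
all of $A^d_\ell$.

\begin{lem}\label{lem:BZ}
The pairing of vector bundles
$\psi^m_*\Omega^r \times \psi^m_*\Omega^s \to \Omega^d$, given by
$(a,b) \mapsto C^m(ab)$, is perfect. For $0 \le \ell \le m$, the subsheaves
$B^r_\ell$ and $Z^s_\ell$ are subbundles, and each is the orthogonal of the
other.
\end{lem}
\begin{proof}
Choose local {\'e}tale coordinates $x_1, \ldots, x_d$ which are units, and
let $\Lambda$ be the exterior $\F_p$-algebra on
$\dlog x_1, \ldots, \dlog x_d$. Then
\[
\Omega^\bullet = \bigoplus_{u \in (\Z/p^m)^d} \sO_X^{p^m} x^u \otimes \Lambda.
\]
On the summand $u$, the differential is multiplication by
$\xi_u = \dlog x^u \in \Lambda^1$. If $p \nmid u$, then $\xi_u \neq 0$. The
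closed forms in this summand are then the multiples of $\xi_u$, and they are
exact. If $p \mid u$, all forms in it are closed, and
$C(g^{p^m}x^u\omega) = g^{p^{m-1}}x^{u/p}\omega$ for $\omega \in \Lambda$.
Iterating, we find that $B_\ell$ and $Z_\ell$ are obtained by replacing
$\Lambda$ in the summand $u$ by
\[
\begin{cases}
0 \text{ and } \Lambda, \text{ respectively,} & \text{if } p^\ell \mid u, \\
\xi_v\Lambda \text{ in both cases,} & \text{if } u = p^ev
\text{ with } e < \ell \text{ and } p \nmid v.
\end{cases}
\]
The same formulas show that the summand $u$ is orthogonal to all summands but
$-u$, with which it is paired, up to a unit, by the product
$\Lambda^r \times \Lambda^s \to \Lambda^d$. This product is perfect, and the
orthogonal of $\xi\Lambda^{r-1}$ is $\xi\Lambda^{s-1}$ for every
$\xi \neq 0$ in $\Lambda^1$.
\end{proof}

\subsection{Twisting by the divisor}\label{sec:Tw}
Let $\sW = W_{m+1}\sO_X$ act on $A^q_\ell$ through $F^{m+1-\ell}$, for
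$\ell \le m+1$. On $\Omega^q$, this is the action on $\psi^m_*\Omega^q$
through the projection $\sW \to \sO_X$. The maps $F$ and $V$ are now
$\sW$-linear. So are $F^{\ell-1}d$ and $dV^{\ell-1}$ for $\ell \le m$, by the
Leibniz rule, because $dF = pFd$ and $p\Omega^q = 0$. Hence
\eqref{eqn:E1}--\eqref{eqn:E4} are exact sequences of quasi-coherent
$\sW$-modules for $\ell \le m$.

Let $\sL \subset j_*W_{m+1}\sO_U$ be the invertible $\sW$-module with local
generator $[f]^{-1}$. For $n \in \Z$, we have the exact functor
\[
M \mapsto M(n) = M \otimes_{\sW} \sL^{\otimes n}.
\]
By Lemma~\ref{lem:BZ}, $[f]$ acts injectively on $\Omega^q/B^q_\ell$ for
$\ell \le m$. By \eqref{eqn:E3} and induction, it acts injectively on
$A^q_\ell$ for $\ell \le m+1$, and then on $Q^q_m$ by \eqref{eqn:E4}.
So if $M$ is one of $A^q_m$, $P^q_m$ and $Q^q_m$, the $M(n)$ form an
increasing family of subsheaves of $j_*j^*M$, whose union is $j_*j^*M$.
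In terms of the ordinary product of forms,
\[
A^q_m(n) = [f]^{-pn}A^q_m, \qquad P^q_m(n) = F([f]^{-n}A^q_{m+1}),
\]
and $Q^q_m(n)$ is the image of $A^q_m(n)$.

\section{Logarithmic sheaves and the pairing}\label{sec:Log}
In this section we express the groups of Theorem~\ref{thm:Main} through the
twisted sheaves, and define the pairing.

\subsection{The complexes}
For $n \ge 0$, put
\[
\sF_n = \big[P^r_m(n) \xrightarrow{1-C} A^r_m(n)\big], \qquad
\sG_n = \big[A^s_m(-n) \xrightarrow{1-\ov{F}} Q^s_m(-n)\big],
\]
where $1$ denotes the inclusion or the projection. These are well defined,
because $C$ lowers the order of a pole and $\ov{F}$ raises the order of a
zero:
\[
CF([f]^{-n}y) = [f]^{-n}Ry, \qquad \ov{F}([f]^{pn}Ry) = [f]^{p^2n}Fy.
\]
We have $\sF_n \subset \sF_{n+1}$ and $\sG_{n+1} \subset \sG_n$.

\begin{lem}\label{lem:Lang}
The map $R - F \colon [f]^NA^q_{m+1} \to [f]^NA^q_m$ is surjective for all
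$N \ge 0$.
\end{lem}
\begin{proof}
We use the argument of Lang's theorem. Work over an affine scheme $Y$,
{\'e}tale over $X$. Let $e_1, \ldots, e_h$ generate the source over
$W_{m+1}\sO_Y$. Then the $Re_a$ generate the target over $W_m\sO_Y$, so we can
write $Fe_b = \sum_a \alpha_{ab}Re_a$. For $y \in (W_{m+1}\sO_Y)^h$ and
$x = Ry$, we get
\[
(R-F)\Big(\sum_a y_ae_a\Big) = \sum_a (x - \alpha\sigma(x))_a \, Re_a,
\]
where $\sigma$ raises Witt components to the $p$-th power. The endomorphism
$1 - \alpha\sigma$ of the smooth $Y$-group scheme $W_m^h$ is {\'e}tale, since
$\sigma$ has zero differential. On each geometric fiber, its image is an open
subgroup of a connected group. It is therefore an {\'e}tale covering, and the
lemma follows.
\end{proof}

Recall from \cite[\S~1, Lemme~2]{CTSS} that
\begin{equation}\label{eqn:nu}
\nu^q = \Ker(1 - \ov{F} \colon A^q_m \to Q^q_m).
\end{equation}
We also have an exact sequence
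\begin{equation}\label{eqn:nu-C}
0 \to \nu^q \to P^q_m \xrightarrow{1-C} A^q_m \to 0.
\end{equation}
Indeed, $(1-C)F = F - R$, so $1-C$ is onto by Lemma~\ref{lem:Lang}, and its
kernel consists of the forms which can locally be written as $Fy = Ry$.
Products of forms $\dlog[x]$ can be so written. Conversely, such a form lies
in $\nu^q$ by \eqref{eqn:nu}.

\begin{lem}\label{lem:Limits}
For every $i$, there are canonical isomorphisms
\begin{enumerate}
\item
$\varinjlim_n \HH^i(X, \sF_n) \cong H^i(U, W_m\Omega^r_{U,\log})$ of groups;
\item
$\{\HH^i(X, \sG_n)\}_n \cong \{H^i(X, W_m\Omega^s_{(X,nD),\log})\}_n$ of
pro-groups.
\end{enumerate}
\end{lem}
\begin{proof}
By \S~\ref{sec:Tw}, we have $\varinjlim_n \sF_n = j_*j^*\sF_0$. This complex
represents ${\bf R}j_*j^*\nu^r$ by \eqref{eqn:nu-C}, since $j$ is affine and
the terms of $\sF_0$ are quasi-coherent. As cohomology on $X$ commutes with
filtered colimits, we get (1).

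By Lemma~\ref{lem:Lang} and \eqref{eqn:nu}, $\sG_n$ is a resolution of
$\nu^s \cap [f]^{pn}A^s_m$. On the other hand,
$W_m\Omega^s_{(X,nD),\log} = \nu^s \cap K_n$ by definition, where
$K_n = \Ker(A^\bullet_m \to W_m\Omega^\bullet_{nD})$. For (2), it is thus
enough to check that
\[
[f]^nA^\bullet_m \subset K_n \qquad \text{and} \qquad
K_N \subset [f]^nA^\bullet_m \quad \text{for } N = p^{m-1}(n+1).
\]
The first inclusion is clear. By the universal property of the de Rham-Witt
complex, $K_N$ is the differential graded ideal generated by the
$V^e[f^Ng]$ with $e < m$ and $g \in \sO_X$ (see \cite[Lemma~2.4]{GH}). The
element $V^e[f^Ng] = [f]^{N/p^e}V^e[g]$ is divisible by $[f]^{n+1}$, so its
differential is divisible by $[f]^n$. This gives the second inclusion.
\end{proof}

\subsection{The pairing and the trace}
Let $\sH = [A^d_m \xrightarrow{1-C} A^d_m]$. We define a pairing
\begin{equation}\label{eqn:Pair}
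\sF_n \times \sG_n \to \sH
\end{equation}
by $(a,b) \mapsto ab$ in bidegrees $(0,0)$ and $(1,0)$, and by
$(a,b) \mapsto -C(ab)$ in bidegree $(0,1)$. The products lie in $A^d_m$
because the twists cancel. The remaining verifications can be made on $U$,
from the identity $C(Fy \cdot Fy') = Ry \cdot Ry'$. Taking $y' = dV^mc$ shows
that $C(P^r_m \cdot dV^{m-1}\Omega^{s-1}) = 0$, so the last map is well
defined. The identity also gives $C(a \cdot \ov{F}b) = Ca \cdot b$, whence
\[
(1-C)(ab) = (1-C)a \cdot b - C\big(a \cdot (1-\ov{F})b\big).
\]
Thus \eqref{eqn:Pair} is a pairing of complexes. The pairings for $n$ and
$n+1$ agree on $\sF_n \times \sG_{n+1}$. These are the complexes and the
pairing of index $pn$ in \cite[\S~7]{GK}.

By \eqref{eqn:nu-C}, $\sH$ is a resolution of $\nu^d$. Let
$\Tr \colon H^{d+1}(X, \nu^d) \xrightarrow{\cong} \Z/p^m$ be the trace
isomorphism \cite[Corollary~1.12]{Milne-Zeta}. As $H^{d+1}(X, A^d_m) = 0$, its
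source is the cokernel of $1-C$ on $H^d(X, A^d_m)$. So $\Tr$ gives a surjection
\begin{equation}\label{eqn:t}
t \colon H^d(X, A^d_m) \twoheadrightarrow \Z/p^m \qquad \text{with} \qquad
t \circ C = t.
\end{equation}

\section{Duality for the twisted sheaves}\label{sec:Coh}
In this section we show that the terms of $\sF_n$ are dual to those of
$\sG_n$. Call a pairing $M \times M' \to \sH$ of bounded complexes of sheaves
of $\Z/p^m$-modules a \emph{duality} if the cup product and $\Tr$ induce
perfect pairings of finite groups
\[
\HH^i(X, M) \times \HH^{d+1-i}(X, M') \to \Z/p^m
\]
for all $i$. We use the same word for a pairing of sheaves
$M \times M' \to A^d_m$, placing one of the two sheaves in degree $1$ and
using $A^d_m[-1] \subset \sH$. It then means that $t$ pairs the finite groups
$H^i(X,M)$ and $H^{d-i}(X,M')$ perfectly.

\begin{lem}\label{lem:Five}
Let $0 \to M_1 \to M_2 \to M_3 \to 0$ and $0 \to M'_3 \to M'_2 \to M'_1 \to 0$
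be exact, and let $M_2 \times M'_2 \to \sH$ be a pairing which vanishes on
$M_1 \times M'_3$. If two of the three resulting pairings
$M_e \times M'_e \to \sH$ are dualities, then so is the third.
\end{lem}
\begin{proof}
Cup products are compatible, up to sign, with boundary maps. They therefore
map the long exact sequence of $M_\bullet$ to the $\Z/p^m$-dual of that of
$M'_\bullet$, which is again exact. Apply the five lemma.
\end{proof}

On $A^d_\ell$ we have $CV = VC$, because $CVF = CFV = RV = VR = VCF$.
On $A^{d-1}_\ell$ we have $Cd = CFdV = dRV$, and hence
$C^\ell d = dR^\ell V^\ell = 0$. For $1 \le \ell \le m$, define
\[
\la \ , \ \ra_\ell \colon A^r_\ell \times A^s_\ell \to A^d_m, \qquad
\la a, b\ra_\ell = V^{m-\ell}C^m(ab).
\]
The two identities just noted, the projection formula and the Leibniz rule
give
\begin{equation}\label{eqn:Adj}
\begin{gathered}
\la a, Vb\ra_{\ell+1} = \la Fa, b\ra_\ell, \qquad
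\la Va, b\ra_{\ell+1} = \la a, Fb\ra_\ell \qquad (\ell < m), \\
\la a, db\ra_\ell = \pm\la da, b\ra_\ell \qquad (\ell \le m).
\end{gathered}
\end{equation}
Since $\la a, b\ra_\ell$ depends only on $ab$, it factors through the tensor
product over $\sW$. It therefore passes to opposite twists.

\begin{prop}\label{prop:Coh}
For $1 \le \ell \le m$ and $n \in \Z$, the pairing $\la \ , \ \ra_\ell$
induces dualities
\begin{enumerate}
\item $A^r_\ell(n) \times A^s_\ell(-n) \to A^d_m$;
\item $P^r_\ell(n) \times Q^s_\ell(-n) \to A^d_m$.
\end{enumerate}
\end{prop}
\begin{proof}
Throughout the proof, first arguments are twisted by $n$ and second arguments
by $-n$. We omit the twists from the notation.

We first claim that, for $0 \le \ell \le m$ and all $r$, the pairing
$\la \ , \ \ra_1$ induces dualities on
\begin{equation}\label{eqn:Base}
(\Omega^r/B^r_\ell) \times Z^s_\ell \qquad \text{and} \qquad
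B^r_\ell \times (\Omega^s/Z^s_\ell).
\end{equation}
In both cases, $C^m(ab)$ is a perfect pairing of vector bundles with values
in $\Omega^d$, by Lemma~\ref{lem:BZ}. Serre duality gives perfect pairings of
their cohomology groups with values in $H^d(X, \Omega^d)$, which is a line
over the finite field $H^0(X, \sO_X)$. Composing with any nonzero additive
map from this line to $\Z/p^m$ yields perfect pairings of finite groups.
The map $tV^{m-1}$ is nonzero, because $tV^{m-1}F^{m-1} = p^{m-1}t$ and $t$ is
onto. This proves the claim. Its case $\ell = 0$ is assertion (1) for
$\ell = 1$.

Assume (1) for some $\ell \le m$. By \eqref{eqn:Adj},
\[
\la a, dV^{\ell-1}b\ra_\ell = \pm\la F^{\ell-1}da, b\ra_1.
\]
So Lemma~\ref{lem:Five} applies to \eqref{eqn:E1} with $q = r$ and
\eqref{eqn:E2} with $q = s$. The pairing induced on
$B^{r+1}_\ell \times (\Omega^{s-1}/Z^{s-1}_\ell)$ is, up to sign, one of the
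dualities \eqref{eqn:Base}. This gives (2) for $\ell$.

Assume (2) for some $\ell < m$. By \eqref{eqn:Adj},
\[
\la a, Vb\ra_{\ell+1} = \la Fa, b\ra_\ell \qquad \text{and} \qquad
\la V^\ell a, b\ra_{\ell+1} = \la a, F^\ell b\ra_1.
\]
So Lemma~\ref{lem:Five} applies to \eqref{eqn:E3} with $q = r$ and
\eqref{eqn:E4} with $q = s$. The outer pairings are the duality (2) and the
first duality of \eqref{eqn:Base}. This gives (1) for $\ell+1$ and completes
the induction.
\end{proof}

\section{Perfectness of the pairing}\label{sec:Perf}
We now prove duality for each $n$ and then pass to the limit.

\begin{thm}\label{thm:Finite}
For all $n \ge 0$ and all $i$, the pairing \eqref{eqn:Pair} induces a perfect
pairing of finite groups
\[
\HH^i(X, \sF_n) \times \HH^{d+1-i}(X, \sG_n) \to \Z/p^m.
\]
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:Five} to the exact sequences
\begin{gather*}
0 \to A^r_m(n)[-1] \to \sF_n \to P^r_m(n) \to 0, \\
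0 \to Q^s_m(-n)[-1] \to \sG_n \to A^s_m(-n) \to 0.
\end{gather*}
The two subcomplexes are orthogonal because $\sH$ is zero in degree $2$. The
outer pairings are $ab$ on $A^r_m(n) \times A^s_m(-n)$ and $-C(ab)$ on
$P^r_m(n) \times Q^s_m(-n)$. Since $t \circ C = t$, they induce the same
pairings on cohomology as $\la a, b\ra_m = C^m(ab)$, up to sign. They are
therefore dualities by Proposition~\ref{prop:Coh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Put $S_n = \HH^i(X, \sF_n)$. By Theorem~\ref{thm:Finite}, these groups are
finite and the inverse system $\{\HH^{d+1-i}(X, \sG_n)\}_n$ is
$\{S_n^\vee\}_n$. Lemma~\ref{lem:Limits} then gives $S = \varinjlim_n S_n$ and
an isomorphism of pro-groups $\{T_n\}_n \cong \{S_n^\vee\}_n$. Such an
isomorphism identifies the inverse limits, with their topologies, and also
the direct limits of the duals. Hence
\[
T \cong {\varprojlim}_n S_n^\vee = S^\vee \qquad \text{and} \qquad
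{\varinjlim}_n T_n^\vee \cong {\varinjlim}_n S_n^{\vee\vee} = S
\]
as topological groups. In particular, $T$ is profinite, and the pairing is
the evaluation map $S \times S^\vee \to \Z/p^m$, which is continuous. Finally,
the composite $S \to \varinjlim_n T_n^\vee \to T^\vee$ is the biduality map
$S \to S^{\vee\vee}$. It is an isomorphism by Pontryagin duality.
\end{proof}

\begin{remk}
The last step does not require surjective transition maps. Despite the
caution in \cite[Remark~7.4]{GK}, the map
$\varinjlim_n E_n^\vee \to (\varprojlim_n E_n)^\vee$ is injective for every
inverse system of finite abelian groups. Indeed, the image of the limit in
$E_n$ equals the image of $E_N$ for $N \gg n$. So a character of $E_n$ which
vanishes on the limit already vanishes on $E_N$.
\end{remk}

\begin{thebibliography}{99}

\bibitem{CTSS} J.-L. Colliot-Th{\'e}l{\`e}ne, J.-J. Sansuc, C. Soul{\'e},
{\sl Torsion dans le groupe de Chow de codimension deux\/},
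Duke Math. J. {\bf 50} (1983), 763--801.

\bibitem{Ekedahl} T. Ekedahl,
{\sl On the multiplicative properties of the de Rham-Witt complex. I\/},
Ark. Mat. {\bf 22} (1984), 185--239.

\bibitem{GH} T. Geisser, L. Hesselholt,
{\sl On the $K$-theory of complete regular local $\F_p$-algebras\/},
Topology {\bf 45} (2006), 475--493.

\bibitem{GK} R. Gupta, A. Krishna,
{\sl Ramified class field theory and duality over finite fields\/},
arXiv:2104.03029 (2021).

\bibitem{Illusie} L. Illusie,
{\sl Complexe de de Rham-Witt et cohomologie cristalline\/},
Ann. Sci. {\'E}cole Norm. Sup. (4) {\bf 12} (1979), 501--661.

\bibitem{IR} L. Illusie, M. Raynaud,
{\sl Les suites spectrales associ{\'e}es au complexe de de Rham-Witt\/},
Publ. Math. IH{\'E}S {\bf 57} (1983), 73--212.

\bibitem{JSZ} U. Jannsen, S. Saito, Y. Zhao,
{\sl Duality for relative logarithmic de Rham-Witt sheaves and wildly ramified
class field theory over finite fields\/},
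Compos. Math. {\bf 154} (2018), 1306--1331.

\bibitem{KM} A. Krishna, S. Majumder,
{\sl Duality for Hodge-Witt sheaves with modulus\/},
arXiv:2611.40036 (2026).

\bibitem{Milne-Duality} J. S. Milne,
{\sl Duality in the flat cohomology of a surface\/},
Ann. Sci. {\'E}cole Norm. Sup. (4) {\bf 9} (1976), 171--201.

\bibitem{Milne-Zeta} J. S. Milne,
{\sl Values of zeta functions of varieties over finite fields\/},
Amer. J. Math. {\bf 108} (1986), 297--360.

\bibitem{Morrow} M. Morrow,
{\sl $K$-theory and logarithmic Hodge-Witt sheaves of formal schemes in
characteristic $p$\/},
Ann. Sci. {\'E}c. Norm. Sup{\'e}r. (4) {\bf 52} (2019), 1537--1601.

\bibitem{RR} F. Ren, K. R{\"u}lling,
{\sl Duality for Hodge-Witt cohomology with modulus\/},
arXiv:2403.18763 (2024).

\end{thebibliography}
\end{document}
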